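\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{\bf Definition}
\newtheorem*{remarks}{\sc Remarks}
\numberwithin{equation}{section}

\newcommand{\loc}{{\rm loc}}
\newcommand{\sprt}{{\rm sprt\,}}
\newcommand{\KR}{{\rm KR}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title{Feller generators with singular drifts beyond the critical range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study operator $-\Delta+b\cdot\nabla$ in $\mathbb R^d$, $d\geq3$, with a form-bounded drift $b$. Its Feller theory was known for form-bounds $\delta<4$. We prove that the regularized semigroups are precompact, with strongly continuous Feller limits, for all $\delta<4\min\{\frac{d}{d-2},\frac{d-2}{d-3}\}^2$, and that the corresponding SDE has weak solutions for all $\delta<4(\frac{d-1}{d-2})^2$. Both statements fail at the endpoint. The limit does not depend on the regularization if $\delta$ is below a constant strictly larger than $4$, which settles the borderline case $\delta=4$. The proof rests on energy estimates for a power less than one of the Green function.

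We also show that in high dimensions the limit can depend on the regularization already for $\delta=4+o(1/d)$, and that in every dimension $d\geq4$ uniqueness in law fails for some $\delta<4$.
\end{abstract}

\maketitle

\section{Introduction}

\textbf{1.~}How strong can the singularities of a vector field $b:\mathbb R^d\to\mathbb R^d$, $d\geq3$, be before the regularizations of $-\Delta+b\cdot\nabla$ cease to produce a Feller semigroup? We answer this question for the following class of drifts. It contains weak $L^d$ and the scaling-invariant Morrey classes with exponent above $2$; see survey \cite{Ki_survey}.

\begin{definition}
We write $b\in\mathbf F_\delta$, and call $b$ form-bounded, if $b$ is Borel measurable and, for some constant $c_\delta$,
\begin{equation}\label{fbd}
\|b\varphi\|_2^2\leq\delta\|\nabla\varphi\|_2^2+c_\delta\|\varphi\|_2^2\quad\text{for all }\varphi\in W^{1,2}.
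\end{equation}
An \emph{admissible approximation} of $b$ is a sequence of bounded smooth vector fields $b_n$ that converge to $b$ in $[L^2_{\loc}]^d$ and satisfy \eqref{fbd} with the same $\delta$ and $c_\delta$.
\end{definition}

The mollifications of $b$ form an admissible approximation, by Jensen's inequality and the translation invariance of \eqref{fbd}. The associated SDE is
\begin{equation}\label{sde}
X_t=x-\int_0^tb(X_s)ds+\sqrt2B_t,
\end{equation}
and its weak solutions are required, as usual, to satisfy $\int_0^t|b(X_s)|ds<\infty$ a.s.

\medskip

\textbf{2.~}Kovalenko and Sem\"enov \cite{KS} constructed the Feller semigroup for $\delta<1\wedge(\frac2{d-2})^2$. For $\delta<4$, weak existence for \eqref{sde} was proved in \cite{KiS_sharp} and H\"older estimates in \cite{Ki_multi}. Kinzebulatov and Sem\"enov \cite{KiS_feller} then showed that, for $\delta<4$, all admissible approximations yield one and the same strongly continuous Feller semigroup. Kinzebulatov and Vafadar \cite{KiV} added a divergence-free drift in $\mathbf{BMO}^{-1}$, again for $\delta<4$.

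At $\delta=4$ a semigroup has been constructed in an Orlicz space, on the torus \cite{Ki_Orlicz} and on $\mathbb R^d$ under restrictions on $b$ at infinity \cite{KiS_feller}. We know of no Feller theory for general drifts with $\delta\geq4$. In the opposite direction, the Hardy drift $\sqrt\delta\frac{d-2}2|x|^{-2}x\in\mathbf F_\delta$ traps the process at the origin when $\delta\geq4(\frac d{d-2})^2$, see \cite{BFGM,KiV}. So the constant $4$ was known to be optimal only in the limit $d\to\infty$.

\medskip

\textbf{3.~}We find the thresholds in every dimension. Put
$$
\delta_S:=4\Big(\frac{d-1}{d-2}\Big)^2,\qquad
\delta_F:=\begin{cases}4\big(\frac d{d-2}\big)^2,& d=3,4,\\[1mm] 4\big(\frac{d-2}{d-3}\big)^2,& d\geq4.\end{cases}
$$
Then $4<\delta_S<\delta_F$. For instance, $\delta_S=16$ and $\delta_F=36$ if $d=3$. In brief, we prove the following.

\begin{theorem*}
Let $b\in\mathbf F_\delta$.

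\smallskip

Theorem \ref{thm1}: If $\delta<\delta_F$, then every admissible approximation yields, along a subsequence, a strongly continuous Feller semigroup. If $\delta<\delta_S$, its diffusion solves \eqref{sde}. If $\delta\leq4$, and even slightly beyond $4$, the semigroup does not depend on the approximation.

\smallskip

Theorem \ref{thm2}: The first two assertions fail at $\delta=\delta_F$ and at $\delta=\delta_S$, respectively.

\smallskip

Theorems \ref{thm3}, \ref{thm4}: In high dimensions, the third assertion does not extend to all $\delta<\delta_S$. If $d\geq4$, it cannot be upgraded to uniqueness in law, even for $\delta<4$.
\end{theorem*}

\textbf{4.~}Let us explain the origin of $\delta_F$. Let $m>0$ solve the adjoint equation $\Div(\nabla m+bm)=0$. Multiply it by $m^{s-1}$, put $v=m^{s/2}$, and ignore for now the cutoff terms and $c_\delta$. The factor $s-1$ cancels, leaving
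$$
\|\nabla v\|_2^2\leq\frac s2\|bv\|_2\|\nabla v\|_2\leq\frac{s\sqrt\delta}2\|\nabla v\|_2^2.
$$
So an energy estimate is available whenever $s\sqrt\delta<2$. For $s>1$ this is the dual of the usual $L^p$ estimate, and it forces $\delta<4$. We take $s<1$ instead. The Sobolev inequality then gives $m\in L^{sd/(d-2)}$, which is better than $L^1$ if $s>\frac{d-2}d$. This prevents the process from being trapped.

One must also prevent the process from being swept away instantly, so one has to bound the flux of $\nabla m+bm$ through a sphere. On a well-chosen sphere the Sobolev inequality in dimension $d-1$ does this if $s>\frac{d-3}{d-2}$. The three conditions on $s$ are compatible exactly when $\delta<\delta_F$.

Small powers of supersolutions and the logarithmic estimate go back to Moser \cite{M}. Deducing H\"older continuity from a growth lemma and from the integrability of the Green function follows the pattern of Krylov--Safonov \cite{KrS} and Fabes--Stroock \cite{FS}. The gain of one dimension on spheres is an idea used by Bella and Sch\"affner \cite{BS}. As in \cite{KiS_feller}, we pass to the limit by Trotter's theorem.

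\subsection*{Notations}
We write $\langle f\rangle=\int f\,dx$, $\langle f,g\rangle=\langle fg\rangle$ and $\|f\|_{p,*}=\sup_x\|f\|_{L^p(B_1(x))}$. Here $B_r(x)$ is an open ball and $B_r=B_r(0)$. By $C_\infty$ we denote the continuous functions tending to zero at infinity, with the $\sup$-norm, and by $C^\alpha$ the bounded, uniformly $\alpha$-H\"older functions. The Friedrichs mollifier is $E_\varepsilon$. The oscillation $\osc_Sf$ is the diameter of $f(S)$.

\section{Feller semigroup in regime $\delta<\delta_F$}

Given an admissible approximation $\{b_n\}$, let $\Lambda_n:=-\Delta+b_n\cdot\nabla$ with domain $(1-\Delta)^{-1}C_\infty$. Let $\mathbb P^n_x$ be the law on $C([0,\infty[,\mathbb R^d)$ of the solution to \eqref{sde} with drift $b_n$. Put
$$
p_\delta:=\max\Big\{\frac d2,\ \frac{2d}{2d-(d-2)\sqrt\delta}\Big\}.
$$

\begin{theorem}[1st Main Result]\label{thm1}
Let $b\in\mathbf F_\delta$ with $\delta<\delta_F$, and let $\{b_n\}$ be any admissible approximation of $b$.

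\smallskip

{\rm(\textit{i})} Every subsequence has a further subsequence along which
$$
e^{-t\Lambda}:=s\mbox{-}C_\infty\mbox{-}\lim_ne^{-t\Lambda_n}\quad(\text{locally uniformly in }t\geq0)
$$
exists and is a strongly continuous Feller semigroup. Every $u\in D(\Lambda)$ belongs to $W^{1,2}_{\loc}$, and $\Lambda u=-\Delta u+b\cdot\nabla u$ in the sense of distributions. Along the same subsequence, $\mathbb P^n_x$ converges weakly, for every $x$, to the law $\mathbb P_x$ of a conservative diffusion with semigroup $e^{-t\Lambda}$.

\smallskip

{\rm(\textit{ii})} For every $p\in]p_\delta,\infty[$ there are $\alpha=\alpha(d,\delta,p)\in]0,1[$ and $\mu_0$ such that, for all $\mu\geq\mu_0$ and all bounded Borel $f$,
$$
\|(\mu+\Lambda)^{-1}f\|_\infty\leq C\mu^{-1+\frac d{2p}}\|f\|_{p,*},\qquad\|(\mu+\Lambda)^{-1}f\|_{C^\alpha}\leq C_\mu\|f\|_{p,*}.
$$

{\rm(\textit{iii})} If $\delta<\delta_S$, then for every $x\in\mathbb R^d$ the measure $\mathbb P_x$ is the law of a weak solution to \eqref{sde}.

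\smallskip

{\rm(\textit{iv})} There is $\delta_U\in]4,\delta_S[$, depending only on $d$, with the following property. If $\delta<\delta_U$, then the whole sequence converges in {\rm(\textit{i})}, and $\Lambda=\Lambda(b)$ does not depend on the admissible approximation. Moreover, there are $\mu,\theta,C>0$ such that, for any $\tilde b$ satisfying \eqref{fbd} with the same constants,
$$
\|(\mu+\Lambda(b))^{-1}-(\mu+\Lambda(\tilde b))^{-1}\|_{C_\infty\to C_\infty}\leq C\|b-\tilde b\|_{2,*}^\theta.
$$
\end{theorem}

\begin{remarks}
1.~All four assertions apply to every $b\in\mathbf F_4$, with no condition at infinity.

\smallskip

2.~If $\delta\leq4$, then $p_\delta=\frac d2$, which cannot be lowered even for $b=0$. The second number in the definition of $p_\delta$ is the endpoint of the interval of $L^p$ solvability found, for $\delta<4$, in \cite{KiS_theory}.
\end{remarks}

\section{Sharpness and the limits of uniqueness}

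\begin{theorem}[2nd Main Result]\label{thm2}
Let $d\geq3$.

\smallskip

{\rm(\textit{i})} There is $b\in\mathbf F_{\delta_F}$ such that, for every sequence $\varepsilon_n\downarrow0$, the semigroups $e^{-t\Lambda_n}$ with $b_n=E_{\varepsilon_n}b$ do not converge strongly to a strongly continuous semigroup on $C_\infty$.

\smallskip

{\rm(\textit{ii})} For $b(x)=(d-1)|x|^{-2}x\in\mathbf F_{\delta_S}$, SDE \eqref{sde} has no weak solution starting at $0$.
\end{theorem}

Part (\textit{ii}) is a classical fact about Bessel processes; we include its short proof.

One would like Theorem \ref{thm1}(\textit{iv}) to hold in the whole range $\delta<\delta_F$. This is false. Note that both $\delta_S$ and $\delta_F$ equal $4+\frac8d+O(d^{-2})$, and that $\delta_S>4+\frac8d$.

\begin{theorem}\label{thm3}
For every $\varepsilon\in]0,8[$ and all $d\geq d_0(\varepsilon)$ there is $b\in\mathbf F_{4+\varepsilon/d}$ having two admissible approximations whose semigroups converge to two different Feller semigroups.
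\end{theorem}

One would also like uniqueness among all weak solutions, at least in the range $\delta<4$ of \cite{KiS_feller}. This is false too.

\begin{theorem}\label{thm4}
Let $d\geq4$ and $\frac{2(d-1)^2}{(d-1)^2-4}<\delta<4$. There is $b\in\mathbf F_\delta$, vanishing outside $B_1$, such that for all $x$ in a set of positive measure SDE \eqref{sde} has a weak solution that never leaves $\bar B_1$. The solution $\mathbb P_x$ of Theorem \ref{thm1} leaves $\bar B_1$ a.s., so uniqueness in law fails.
\end{theorem}

\begin{remarks}
1.~Theorem \ref{thm3} is an analogue of Nadirashvili's example for non-divergence form operators \cite{N}, see also \cite{Sa}. Our mechanism is error correction by repeated voting, in the spirit of von Neumann \cite{vN}.

\smallskip

2.~The proof of Theorem \ref{thm4} uses concentrated tubes, like the convex integration scheme of Modena and Sz\'ekelyhidi \cite{MS}. Non-uniqueness in law for supercritical drifts was obtained in \cite{LR,RZZ}. Here the drift is critical.

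\smallskip

3.~Some questions remain open. Our $\delta_U$ is not explicit. The best possible value is larger than $4$ and equals $4+o(1/d)$ as $d\to\infty$, but we do not determine it, and we do not know whether Theorem \ref{thm1}(\textit{iv}) extends to all $\delta<\delta_F$ in low dimensions. Theorem \ref{thm4} says nothing about $d=3$ or about small $\delta$.
\end{remarks}

\section{Proof of Theorem \ref{thm1}}

Fix $p>p_\delta$ and put $p'=\frac p{p-1}$. By the definitions of $\delta_F$ and $p_\delta$, we can choose $\delta_1\in]\delta,\delta_F[$ and $s$, depending only on $d,\delta,p$, such that
\begin{equation}\label{s}
\max\Big\{\frac{d-2}d,\frac{d-3}{d-2}\Big\}<s<\min\Big\{1,\frac2{\sqrt{\delta_1}}\Big\},\qquad p'\leq\frac{sd}{d-2}.
\end{equation}
Fix $r_0\in]0,\frac15]$ with $\delta+25c_\delta r_0^2\leq\delta_1$. By Poincar\'e's inequality, for all $x$ and all $r\leq r_0$ the rescaled field $y\mapsto rb_n(x+ry)$ satisfies hypothesis \eqref{loc} of the Appendix. No constant below depends on $n$ or $x$. We write $R^n_\mu=(\mu+\Lambda_n)^{-1}$, and $\tau_R$ for the first time when $|X_t-X_0|=R$.

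\medskip

1.~\emph{Exit times.} The expected exit time from $B_4$ is $G1$ and its second moment is $2GG1$, where $G$ is the Green operator. So Proposition \ref{green}(a),(b) gives, after rescaling, for $R\leq4r_0$,
$$
\mathbb E^n_x\tau_R\geq c_1R^2,\qquad\mathbb E^n_x\tau_R^2\leq C_1R^4,\qquad\mathbb E^n_x\int_0^{\tau_R}|f(X_t)|dt\leq CR^{2-\frac dp}\|f\|_{p,*}.
$$
Put $r_\mu=(c_1/(C_1\mu))^{1/2}$ and define $\mu_0$ by $r_{\mu_0}=4r_0$. Since $e^{-t}\leq1-t+t^2/2$, for $\mu\geq\mu_0$ we have
$$
\mathbb E^n_xe^{-\mu\tau_{r_\mu}}\leq1-\kappa_0,\qquad\kappa_0:=c_1^2/(2C_1).
$$
To travel distance $R$, the process must make at least $\lfloor R/r_\mu\rfloor$ successive displacements of size $r_\mu$. Hence, by the strong Markov property,
\begin{equation}\label{exit}
\mathbb E^n_xe^{-\mu\tau_R}\leq Ce^{-\kappa R\sqrt\mu}\quad\text{for all }R>0,\ \mu\geq\mu_0,
\end{equation}
with some $\kappa>0$. In the same way, for bounded Borel $f$,
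\begin{equation}\label{glob}
\|R^n_\mu f\|_\infty\leq\frac1{\kappa_0}\sup_x\mathbb E^n_x\int_0^{\tau_{r_\mu}}|f(X_t)|dt\leq C\mu^{-1+\frac d{2p}}\|f\|_{p,*}.
\end{equation}

2.~\emph{H\"older and energy estimates.} Let $f\in C_c^\infty$ and $u_n=R^n_\mu f$, so that $u_n$ is smooth and $\Lambda_nu_n=f-\mu u_n$. By Proposition \ref{osc} and \eqref{glob},
$$
\osc_{B_r(x)}u_n\leq(1-\kappa_1)\osc_{B_{4r}(x)}u_n+C_\mu r^{2-\frac dp}\|f\|_{p,*},\qquad r\leq r_0.
$$
Iterating, we obtain $\alpha=\alpha(d,\delta,p)\in]0,1[$ such that
\begin{equation}\label{holder}
\|u_n\|_{C^\alpha}\leq C_\mu\|f\|_{p,*}.
\end{equation}
Next, multiply the equation by $\eta^2(u_n-u_n(x))$, where $\eta$ is a standard cutoff between $B_r(x)$ and $B_{2r}(x)$, $r\leq1$. By \eqref{fbd}, $\|b_n\eta\|_2^2\leq Cr^{d-2}$. The Cauchy--Schwarz inequality therefore gives
\begin{equation}\label{energy}
\langle|\nabla u_n|^2\mathbf 1_{B_r(x)}\rangle\leq Cr^{d-2}\omega^2+Cr^d\|f\|_\infty\omega,\qquad\omega:=\osc_{B_{2r}(x)}u_n.
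\end{equation}
This last estimate holds for all $\delta<\infty$ and $\mu>0$.

\medskip

3.~\emph{Proof of {\rm(\textit{i})} and {\rm(\textit{ii})}.} We use Trotter's theorem \cite[Ch.\,IX, Theorem 2.17]{K}. It says that contraction semigroups converge strongly, locally uniformly in $t$, to a strongly continuous semigroup, provided that their resolvents $R^n_\mu$ converge strongly for one $\mu>0$, and that $\mu R^n_\mu\to1$ strongly as $\mu\to\infty$, uniformly in $n$.

For $f\in C_c^\infty$, \eqref{exit} yields
\begin{gather*}
|\mu R^n_\mu f(x)|\leq C\|f\|_\infty e^{-\kappa\sqrt\mu\,{\rm dist}(x,\sprt f)},\\
\|\mu R^n_\mu f-f\|_\infty\leq R\|\nabla f\|_\infty+C\|f\|_\infty e^{-\kappa R\sqrt\mu}\quad\text{for all }R>0.
\end{gather*}
By the first bound and \eqref{holder}, $\{R^n_{\mu_0}f\}$ is precompact in $C_\infty$. A diagonal argument gives a strongly convergent subsequence of $R^n_{\mu_0}$. The second bound verifies the remaining hypothesis of Trotter's theorem. The limit semigroup is clearly positive and contractive.

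By \eqref{energy}, $\nabla u_n$ converges weakly in $L^2_{\loc}$, while $b_n$ converges strongly. So $u=(\mu+\Lambda)^{-1}f$ solves $\mu u-\Delta u+b\cdot\nabla u=f$, and $\|\nabla u\|_{2,*}\leq C_\mu\|f\|_\infty$. Both facts extend to $f\in C_\infty$ by density.

Taking $\mu=1/t$ in \eqref{exit}, we get $\mathbb E^n_x|X_t-x|^4\leq Ct^2$ for $t\leq1/\mu_0$. By the Markov property and Kolmogorov's criterion, $\{\mathbb P^n_x\}_n$ is tight. The convergence of the semigroups identifies the finite-dimensional distributions of every limit point. This proves (\textit{i}).

Estimates \eqref{glob} and \eqref{holder} pass to the limit for $f\in C_c^\infty$. In particular, the kernel of $(\mu+\Lambda)^{-1}$ is absolutely continuous. For bounded Borel $f$ we obtain (\textit{ii}) by applying these estimates to $E_{1/j}(f\mathbf 1_{B_j})$ and letting $j\to\infty$.

\medskip

4.~\emph{A perturbation estimate.} Suppose that $0<\beta\leq1$ and
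\begin{equation}\label{beta}
\delta<4\Big(1+\frac\beta{d-2}\Big)^2.
\end{equation}
Then $\delta_1$ and $s$ can be chosen so that, in addition to \eqref{s}, $\frac1s<1+\frac\beta{d-2}$. Fix $\mu\geq\mu_0$. Let $\mathsf h$ be the difference of two bounded fields satisfying \eqref{fbd}, and let $F\geq0$ be bounded, with
$$
\langle F^2\mathbf 1_{B_r(y)}\rangle\leq A^2r^{d-2+2\beta}\quad\text{for all }y\text{ and }r\leq1.
$$
Proposition \ref{green}(c) and the first inequality in \eqref{glob} give, for every Borel set $S$,
\begin{equation}\label{pert}
\|R^n_\mu(|\mathsf h|F\mathbf 1_S)\|_\infty\leq CA\|\mathsf h\mathbf 1_S\|_{2,*}^\theta.
\end{equation}
Apply this to $S=B_R(x)$ and to its complement. The complement contributes only after time $\tau_R$, and $\|\mathsf h\|_{2,*}\leq C$. So, by \eqref{exit},
\begin{equation}\label{pert2}
R^n_\mu(|\mathsf h|F)(x)\leq CA\big(\|\mathsf h\|_{L^2(B_R(x))}^\theta+e^{-\kappa R\sqrt\mu}\big),\qquad R>0.
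\end{equation}

5.~\emph{Proof of {\rm(\textit{iii})}.} For $\beta=1$, condition \eqref{beta} reads $\delta<\delta_S$. Take $F=1$ in \eqref{pert2}. For fixed $x$ we get
$$
\epsilon_k:=\sup_n\sup_{l\geq k}\mathbb E^n_x\int_0^\infty e^{-\mu t}|b_l-b_k|(X_t)dt\to0\quad\text{as }k\to\infty.
$$
Let $n\to\infty$, and then $l\to\infty$ along a subsequence on which $b_l\to b$ a.e. By Fatou's lemma and the absolute continuity of the resolvent kernel,
$$
\mathbb E_x\int_0^\infty e^{-\mu t}|b-b_k|(X_t)dt\leq\epsilon_k.
$$
In particular, $\int_0^t|b(X_s)|ds<\infty$ a.s.

Put $M^k_t=X_t-x+\int_0^tb_k(X_s)ds$, and define $M_t$ in the same way with $b$. Each $M^k$ is a continuous function of the path. Also, for $n\geq k$, both $\mathbb E^n_x\sup_{t\leq T}|M^n_t-M^k_t|$ and $\mathbb E_x\sup_{t\leq T}|M_t-M^k_t|$ are at most $e^{\mu T}\epsilon_k$. Hence the law of $(X,M^n)$ under $\mathbb P^n_x$ converges to the law of $(X,M)$ under $\mathbb P_x$. It follows that $M/\sqrt2$ is a Brownian motion whose increments are independent of the past of $X$.

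\medskip

6.~\emph{Proof of {\rm(\textit{iv})}.} Let $\alpha_d\in]0,1[$ be the exponent in \eqref{holder} for the form-bound $\delta_S$ and, say, $p=p_{\delta_S}+1$. It depends only on $d$ and serves for all smaller form-bounds. Put
$$
\delta_U:=4\Big(1+\frac{\alpha_d}{d-2}\Big)^2.
$$
Let $\delta<\delta_U$, fix a large $\mu$, and let $u_n=R^n_\mu f$ with $f\in C_c^\infty$. By \eqref{holder} and \eqref{energy}, the bounded function $F=|\nabla u_k|$ satisfies the hypothesis of step 4 with $\beta=\alpha_d$ and $A=C\|f\|_\infty$. Since
$$
u_n-u_k=R^n_\mu\big((b_k-b_n)\cdot\nabla u_k\big),
$$
estimate \eqref{pert2} shows that $\{u_n(x)\}$ is a Cauchy sequence for every $x$. So all subsequential limits in (\textit{i}) have the same resolvent, and the whole sequence converges. Interlacing two admissible approximations shows that the limit does not depend on the approximation.

Finally, apply the same identity and \eqref{pert} to the pair $E_\varepsilon b$, $E_\varepsilon\tilde b$. Since $\|E_\varepsilon(b-\tilde b)\|_{2,*}\leq\|b-\tilde b\|_{2,*}$, the last assertion follows as $\varepsilon\downarrow0$. \hfill\qed

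\section{Proofs of Theorems \ref{thm2}--\ref{thm4}}

\subsection{Proof of Theorem \ref{thm2}}
(\textit{i}) We give one example with $\delta=4(\frac d{d-2})^2$, $d\geq3$, and one with $\delta=4(\frac{d-2}{d-3})^2$, $d\geq4$. In each case suppose that the semigroups converge to a strongly continuous semigroup $e^{-t\Lambda}$. Then, for every $f\in C_c^\infty$, the functions $u_n=(1+\Lambda_n)^{-1}f$ converge uniformly to $u=(1+\Lambda)^{-1}f$.

\medskip

1.~\emph{Trapping.} Let $K\subset B_1$ be a compact set with empty interior and positive measure. Choose distinct points $x_j\notin K$ whose set of accumulation points is $K$. Put
$$
\psi=1+\sum_j2^{-j}|x-x_j|^{2-d},\qquad b=-\frac d{d-2}\nabla\log\psi.
$$
Multiplying $-\Delta E_\varepsilon\psi\geq0$ by $\varphi^2/E_\varepsilon\psi$ and letting $\varepsilon\downarrow0$, we get $\|\varphi\nabla\log\psi\|_2\leq2\|\nabla\varphi\|_2$. So $b$ has form-bound $4(\frac d{d-2})^2$. We have
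$$
\Lambda_n=-w_n^{-1}\Div w_n\nabla,\qquad w_n=\exp\Big(\frac d{d-2}E_{\varepsilon_n}\log\psi\Big).
$$
In a punctured neighbourhood of $x_j$, the weights $w_n$ converge locally uniformly to $\psi^{d/(d-2)}$, which is not integrable near $x_j$.

Suppose that $f(x_j)>u(x_j)$. Then, for large $n$, $\Lambda_nu_n\geq\epsilon>0$ in a small ball centred at $x_j$. Take a smooth $\varphi$ supported in this ball and equal to $1$ near $x_j$, and put $\tilde u_n=u_n+1+\|f\|_\infty\geq1$. Then
$$
\epsilon\langle w_n\varphi^2/\tilde u_n\rangle\leq\langle w_n\nabla\tilde u_n,\nabla(\varphi^2/\tilde u_n)\rangle\leq\langle w_n|\nabla\varphi|^2\rangle.
$$
The left side tends to infinity while the right side stays bounded, which is impossible. The same argument applies to $-f$.

Thus $u=f$ at all points $x_j$, hence on $K$. By \eqref{energy}, $\|\nabla u\|_{L^2(B_1)}\leq C\|f\|_\infty$. Since $\nabla u=\nabla f$ a.e.\ on $K$, we get $\|\nabla f\|_{L^2(K)}\leq C\|f\|_\infty$ for all $f\in C_c^\infty$. This fails for rapidly oscillating $f$.

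\medskip

2.~\emph{Infinite speed.} Write $x=(y,z)\in\mathbb R^{d-1}\times\mathbb R$. Put $\vartheta(r)=1/\log(e/r)$ and
$$
H(y)=(d-2)\int_{|y|\wedge1}^1\cos\vartheta(r)\frac{dr}r,\qquad g(y)=(d-2)\frac{\sin\vartheta(|y|)}{|y|}\mathbf 1_{|y|<1}.
$$
Let $b=(-\nabla_yH,g)$. Then $|b|\leq(d-2)/|y|$, so by Hardy's inequality in $\mathbb R^{d-1}$ the form-bound is $4(\frac{d-2}{d-3})^2$. With $w_n=\exp(E_{\varepsilon_n}H)$ and $g_n=E_{\varepsilon_n}g$, both functions of $y$ only,
$$
\Lambda_n=-w_n^{-1}\Div w_n\nabla+g_n\partial_z.
$$
Since $\int_0^1\vartheta^2\frac{dr}r<\infty$, the function $e^H$ is comparable to $|y|^{2-d}$ near $0$, and so is locally integrable. By Jensen's inequality $w_n\leq E_{\varepsilon_n}e^H$, so $w_n$ is bounded in $L^1_{\loc}$. On the other hand, $\int_0^1\sin\vartheta\frac{dr}r=\infty$, so $I_n:=\int w_ng_n\,dy\to\infty$ by Fatou's lemma. Away from $y=0$ the functions $w_ng_n$ are uniformly bounded. Hence $I_n^{-1}w_ng_n\,dy$ converges weakly to the unit mass at $y=0$.

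For fixed $n$, both $u_n$ and $\nabla u_n$ decay exponentially. Multiply the equation by $w_nu_n$. The term with $g_n$ integrates to zero, so $\langle w_n|\nabla u_n|^2\rangle\leq\langle w_nfu_n\rangle\leq C$. Therefore, for $\varphi\in C_c^\infty$,
$$
\langle w_ng_nu_n,\partial_z\varphi\rangle=\langle w_n(u_n-f),\varphi\rangle+\langle w_n\nabla u_n,\nabla\varphi\rangle=O(1).
$$
Dividing by $I_n$, we get $\int u(0,z)\partial_z\varphi(0,z)dz=0$. So $u(0,\cdot)$ is constant, hence zero. Thus all elements of $D(\Lambda)$ vanish on the line $y=0$, and $D(\Lambda)$ is not dense in $C_\infty$. This is a contradiction.

\medskip

(\textit{ii}) Let $X$ be such a solution. It spends zero time at the origin by the occupation times formula, so $\int_0^t|X_s|^{-1}ds<\infty$. Apply It\^o's formula to $(|x|^2+\epsilon)^{1/2}$, whose Laplacian lies between $0$ and $d/|x|$, and let $\epsilon\downarrow0$. By dominated convergence the two finite variation terms cancel, and $|X_t|=\sqrt2\int_0^t|X_s|^{-1}X_s\cdot dB_s$. The right side is a multiple of a one-dimensional Brownian motion, which cannot stay non-negative. \hfill\qed

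\subsection{Proof of Theorem \ref{thm3}}
Write $x=(y,z)\in\mathbb R^{d-2}\times\mathbb R^2$, $d\geq5$, and fix $0<a<\varepsilon/8$. The drift will make $|y|$ a Bessel process of dimension $2-a$. During a typical excursion at one scale, this process makes many excursions at the next smaller scale. The $z$-component records their ``votes'', so that a bias introduced at an arbitrarily small scale survives up to scale one.

We use parameters $\rho,h\in]0,\frac1{20}[$ and $\sigma,M>0$. They are fixed in step 2, in the order $\rho,\sigma,h,M$, and depend only on $a$. Let $D_r(q)$ denote a closed disc in $\mathbb R^2$, and $D$ the open unit disc.

\medskip

1.~\emph{The drift.} Put $q_i=(\frac i3,0)$ for integers $|i|\leq2$, and
$$
K_0=D_2(0)\cap\{|z_1|\leq\tfrac12-h\},\qquad K_{\pm1}=D_2(0)\cap\{\pm z_1\geq\tfrac12+h\}.
$$
The discs $D_{3\rho}(q_i)$ are disjoint and lie in $D$. Also $D_{1/4}(0)\subset K_0$ and $D_{2\rho}(q_{\pm2})\subset K_{\pm1}$. Let $H_i=q_i+\rho K_0$ for $|i|\leq1$, and $H_i=D_{2\rho}(q_i)$ for $|i|=2$. There is a field $V\in C_c^\infty(D,\mathbb R^2)$ such that

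\begin{itemize}
\item $V(z)=q_i-z$ on $H_i$;
\item for $|i|\leq1$, the flow of $V$ carries $q_i+\rho K_{\pm1}$ to $q_{i\pm1}$, uniformly as time tends to infinity.
\end{itemize}

Indeed, take $V_0\in C_c^\infty(D,\mathbb R^2)$ equal to $q_i-z$ on a convex neighbourhood $H_i'$ of each $H_i$. The sets $q_i+\rho K_{\pm1}$ are disjoint compact convex subsets of the connected open set $\Omega=D\setminus\bigcup_iH_i$. Some diffeomorphism with compact support in $\Omega$ maps each of them into the corresponding $H'_{i\pm1}$: first shrink each set towards one of its points, then move these finitely many points. Let $V$ be the pull-back of $V_0$ by this diffeomorphism.

Fix also $V^\pm\in C_c^\infty(D,\mathbb R^2)$ with $V^\pm(z)=q_{\pm2}-z$ on $D_{9/10}(0)$.

Define $\mathcal C_0=\{0\}$ and $\mathcal C_{n+1}=\mathcal C_n+\rho^n\{q_{-2},\dots,q_2\}$. The discs $D_{3\rho^n}(c)$, $c\in\mathcal C_n$, are disjoint. Take a smooth $\chi\geq0$ that is positive exactly on $]1,2[$. For $U\in\{V,V^\pm\}$ define the field of level $n$,
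$$
\mathsf v_n[U](r,z)=M\rho^{-n}\chi(\rho^{-n}r)\sum_{c\in\mathcal C_n}U\big(\rho^{-n}(z-c)\big).
$$
Put $\mathsf v=\sum_{n\geq0}\mathsf v_n[V]$ and $\mathsf v^\pm_N=\sum_{n<N}\mathsf v_n[V]+\mathsf v_N[V^\pm]$. Let $0\leq\zeta\leq1$ be smooth, equal to $0$ near $0$ and to $1$ on $[1,\infty[$. Set
\begin{align*}
b&=\Big((d-4+a)\frac y{|y|^2},\ -\sigma^{-1}\mathsf v(|y|,\sigma z)\Big),\\
b^\pm_N&=\Big((d-4+a)\zeta(\rho^{-N-1}|y|)\frac y{|y|^2},\ -\sigma^{-1}\mathsf v^\pm_N(|y|,\sigma z)\Big).
\end{align*}
Both $|b|^2$ and $|b^\pm_N|^2$ are at most $((d-4+a)^2+A^2)|y|^{-2}$, where $A$ does not depend on $d$ or $N$. By Hardy's inequality in $\mathbb R^{d-2}$, these fields satisfy \eqref{fbd} with $c_\delta=0$ and
$$
\delta=4\,\frac{(d-4+a)^2+A^2}{(d-4)^2}\leq4+\frac\varepsilon d\quad\text{for large }d.
$$
By dominated convergence, $\{b^+_N\}$ and $\{b^-_N\}$ are admissible approximations of $b$.

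\medskip

2.~\emph{Trials.} Consider the diffusion with drift $b^+_N$. Let $R$ be the length of its $y$-component, and let $Z$ be $\sigma$ times its $z$-component. Then
$$
dZ=\mathsf v^+_N(R,Z)dt+\sigma\,dW,
$$
where $W/\sqrt2$ is a planar Brownian motion independent of $R$. In the region $r\geq\rho^{N+1}$ the process $R$ has generator $\partial_r^2+\frac{1-a}r\partial_r$, with scale function $r^a$. Everywhere, $R_t^2-2t$ is a submartingale.

A \emph{trial of level $n\leq N$} with centre $c\in\mathcal C_n$ starts from $R=2\rho^n$ and $|Z-c|\leq\rho^{n+1}/4$. It ends when $R$ hits $\rho^{n-1}$. It \emph{succeeds} if at that moment $|Z-c-\rho^nq_2|\leq2\rho^{n+1}$. We claim that the parameters can be chosen so that
\begin{equation}\label{claim}
\text{every trial fails with probability at most }\tfrac1{10}.
\end{equation}

We use downward induction on $n$. By translation and Brownian scaling we may take $n=0$ and $c=0$, with $N-n$ in place of $N$. The copies of $V$ centred at the other points of $\mathcal C_n$ play no role. Let $T$ be the end of the trial and $T_0=0$. Let $S_j$ be the first time after $T_{j-1}$ when $R=2\rho$, and $T_j$ the first time after $S_j$ when $R=1$. We define four events, each of probability at least $0.99$.

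\smallskip

$\mathcal E_1$: $T_4<T$. Starting from $R\leq2$, the probability of reaching $1/\rho$ before $2\rho$ is at most $(2\rho)^a$. So it suffices to take $\rho$ small.

\smallskip

$\mathcal E_2$: $\sigma\osc_{[0,T]}W\leq\rho^2/8$. Since $\mathbb ET\leq\rho^{-2}/2$, it suffices to take $\sigma$ small.

\smallskip

$\mathcal E_3$: none of $Z_{T_1},\dots,Z_{T_4}$ lies in the six strips $\{|z_1-\frac i3\pm\frac\rho2|<h\rho\}$, $|i|\leq1$. Between the last visit of $R$ to $2\rho$ before $T_j$ and time $T_j$, the drift of $Z$ vanishes. The duration of this passage is positive, and its law depends only on $a$ and $\rho$. Given the path of $R$, the increment of $Z$ over the passage is Gaussian and independent of the earlier position. So it suffices to take $h$ small, whatever $V$ and $M$ are.

\smallskip

Now $V$ is fixed. Choose $L$ so that the flow of $V$ at time $L$ takes each of the sets $H_i$, and each $q_i+\rho K_{\pm1}$ with $|i|\leq1$, to within $\rho^2/16$ of its limit point. Require the same for $V^\pm$ and $D_{\rho/4}(0)$. Let $\ell$ be a common Lipschitz constant of $V$ and $V^\pm$. Define $\theta_j$ as the first time when $M\int_{T_j}^{\theta_j}\chi(R_t)dt=L$.

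\smallskip

$\mathcal E_4$: for $j=0,\dots,4$, we have $\frac12<R<3$ on $[T_j,\theta_j]$ and $\sigma e^{\ell L}\osc_{[T_j,\theta_j]}W\leq\rho^2/16$. Started at $1$ or $2$, the process $R$ enters $]1,2[$ immediately, so $\theta_j-T_j\to0$ a.s.\ as $M\to\infty$. It suffices to take $M$ large.

\smallskip

None of these choices depends on $N$, $n$ or $d$.

\medskip

3.~\emph{Proof of \eqref{claim}.} We work on $\mathcal E_1\cap\dots\cap\mathcal E_4$ and use two pathwise facts.

\smallskip

(F) By Gronwall's inequality, $Z_{\theta_j}$ lies within $\rho^2/16$ of the image of $Z_{T_j}$ under the flow at time $L$. This is the flow of $V$ if $N>0$, and of $V^+$ if $N=0$.

\smallskip

(C) Suppose that during a subinterval of $[0,T]$ the drift of $Z$ is a non-negative multiple of $q-z$ in the annulus $r_1\leq|z-q|\leq r_2$, where $r_2>r_1+\rho^2/8$. If $|Z-q|\leq r_1$ initially, then $|Z-q|\leq r_1+\rho^2/8$ throughout the subinterval.

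\smallskip

To see (C), note that after an exit from $D_{r_1}(q)$ at time $t_0$ the process $\xi=Z-q$ solves $d\xi=-\lambda_t\xi dt+\sigma dW$ with $\lambda_t\geq0$. Solving this equation, we find that $\xi_t$ is the sum of a contracted $\xi_{t_0}$ and a convex combination of the increments $\sigma(W_t-W_u)$, $t_0\leq u\leq t$.

If $N=0$, then (F) gives $|Z_{\theta_0}-q_2|\leq\rho^2/8$. By (C) with $r_1=\rho$ and $r_2=2\rho$, the trial succeeds.

Let $N>0$. By (F), $|Z_{\theta_0}-q_{i_0}|\leq\rho^2/8$ with $i_0=0$. Suppose that $|Z_{\theta_j}-q_{i_j}|\leq\rho^2/8$ for some $j\leq3$. On $[\theta_j,S_{j+1}]$ only the field of level $0$ acts. So (C), with $r_1=\rho^2/8$ and $r_2=\rho/4$, gives $|Z_{S_{j+1}}-q_{i_j}|\leq\rho^2/4$. Hence $[S_{j+1},T_{j+1}]$ is a trial of level $1$ with centre $q_{i_j}$.

During this trial only the fields of levels $\geq1$ act. They vanish in the annulus $\rho\leq|z-q_{i_j}|\leq2\rho$, so $Z_{T_{j+1}}\in D_{2\rho}(q_{i_j})$ by (C). If $|i_j|\leq1$, then by $\mathcal E_3$ we have $Z_{T_{j+1}}\in q_{i_j}+\rho K_e$ for some $e\in\{-1,0,1\}$, and $e=1$ if this trial succeeds. Thus (F) gives $|Z_{\theta_{j+1}}-q_{i_{j+1}}|\leq\rho^2/8$, where
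$$
i_{j+1}=i_j+e\ \text{ if }|i_j|\leq1,\qquad i_{j+1}=i_j\ \text{ if }|i_j|=2.
$$
If at most one of the four trials of level $1$ fails, then $i_4=2$. After time $\theta_4$, fact (C) applies with $q=q_2$, $r_1=\rho$, $r_2=2\rho$, whichever level is active. So the trial of level $0$ succeeds.

By the induction hypothesis and the strong Markov property, the probability that two given intervals $[S_j,T_j]$ are both failed trials of level $1$ is at most $\frac1{100}$. There are six pairs. So the trial of level $0$ fails with probability at most $\frac4{100}+\frac6{100}$, which proves \eqref{claim}.

\medskip

4.~\emph{Conclusion.} The same argument applies to $b^-_N$, with $q_{-2}$ in place of $q_2$. By Theorem \ref{thm1}, along a subsequence both families of semigroups converge. The laws started from a point with $|y|=2$, $z=0$ converge to weak solutions $\mathbb P^\pm$ of \eqref{sde}. Under $\mathbb P^\pm$, the process $R$ reaches $1/\rho$ in finite time $T$ and then immediately exceeds this level. So $Z_T$ is an a.s.\ continuous function of the path, and \eqref{claim} gives
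$$
\mathbb P^\pm\big[Z_T\in D_{2\rho}(q_{\pm2})\big]\geq\tfrac9{10}.
$$
The two discs are disjoint. Hence $\mathbb P^+\neq\mathbb P^-$, and the two semigroups differ. \hfill\qed

\subsection{Proof of Theorem \ref{thm4}}
We construct $b\in\mathbf F_\delta$ and a non-zero $m\geq0$, both vanishing outside $B_1$, such that $m,|b|m\in L^1$ and
\begin{equation}\label{fp}
\Delta m+\Div(bm)=0\quad\text{in }\mathbb R^d.
\end{equation}
Put $k=d-1\geq3$ and fix $\delta_0$ with $\frac{2k^2}{k^2-4}<\delta_0<\delta$. For a compactly supported measure $\xi$ of total mass zero, let
$$
\|\xi\|_{\KR}=\sup\{\langle\xi,\varphi\rangle:\varphi\in C^\infty,\ \|\nabla\varphi\|_\infty\leq1\}.
$$
For $V\geq0$, let $\mathsf N(V)=\sup\{\langle V\varphi^2\rangle:\varphi\in C_c^\infty,\ \|\nabla\varphi\|_2\leq1\}$. We denote by $[P]$ the unit mass at $P$.

\medskip

1.~\emph{A cross-section.} On $\mathbb R^k$, let $\phi=k-(k-2)|y|^2$ for $|y|\leq1$ and $\phi=2|y|^{2-k}$ for $|y|>1$. Then $\phi\in C^1$ and $-\Delta\phi=2k(k-2)\mathbf 1_{|y|<1}$. Put $\lambda=(-\delta_0\Delta\phi/\phi)^{1/2}$. Integrating by parts, we get $\int\lambda^2\varphi^2dy\leq\delta_0\int|\nabla\varphi|^2dy$.

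The mean of $\phi$ over the unit ball is $\frac{4k}{k+2}$. By Jensen's inequality, the mean of $\lambda$ over this ball is at least $(\delta_0(k^2-4)/2)^{1/2}>k$. In other words, $\int\lambda\,dy$ exceeds the area of the unit sphere. Smoothing the indicator of the ball and normalizing, we obtain a smooth $g\geq0$, compactly supported in $\{|y|<1\}$, with
$$
\int\lambda g\,dy=1,\qquad\theta_0:=\int|\nabla g|dy<1.
$$

2.~\emph{Tubes.} Let $P,Q\in B_1$ and $Q-P=\ell\mathsf e$, where $\ell>0$ and $|\mathsf e|=1$. Use orthogonal coordinates $(y,z)$ with origin at $P$ and the $z$-axis along $\mathsf e$. For small $\epsilon$, let $h\in C_c^\infty(]0,\ell[)$ increase from $0$ to $1$ on $[0,\epsilon]$, equal $1$ on $[\epsilon,\ell-\epsilon]$, and then decrease to $0$. To this tube $\mathcal T$ we attach
$$
m_{\mathcal T}=\epsilon^{1-k}g(y/\epsilon)h(z),\qquad b_{\mathcal T}=\epsilon^{-1}\lambda(y/\epsilon)\mathbf 1_{[0,\ell]}(z)\mathsf e,\qquad J_{\mathcal T}=b_{\mathcal T}m_{\mathcal T}.
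$$
For small $\epsilon$ these are supported in $B_1$, and $m_{\mathcal T}$, $J_{\mathcal T}$ are smooth. Direct computation gives
\begin{gather*}
\|J_{\mathcal T}\|_1\leq\ell,\qquad\|\Div J_{\mathcal T}-[P]+[Q]\|_{\KR}=O(\epsilon),\\
\|\Delta m_{\mathcal T}\|_{\KR}\leq\|\nabla m_{\mathcal T}\|_1\leq\theta_0\ell+O(\epsilon),\\
\mathsf N(|b_{\mathcal T}|^2)\leq\delta_0,\qquad\|b_{\mathcal T}\|_2^2=O(\epsilon^{k-2}).
\end{gather*}
Moreover, if $V\geq0$ is bounded, has compact support and satisfies $\mathsf N(V)<\delta$, then
\begin{equation}\label{add}
\mathsf N(V+|b_{\mathcal T}|^2)<\delta\quad\text{for all small }\epsilon.
\end{equation}
Indeed, let $\epsilon\to0$ along a sequence and let $\|\nabla\varphi_\epsilon\|_2\leq1$. We may assume that $\varphi_\epsilon\to\varphi$ weakly in $\dot W^{1,2}$. By Rellich's theorem, $\langle V\varphi_\epsilon^2\rangle\to\langle V\varphi^2\rangle\leq\mathsf N(V)\|\nabla\varphi\|_2^2$. Next, $\|b_{\mathcal T}\varphi\|_2\to0$: this is clear for bounded $\varphi$ and follows in general by density. Hence
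$$
\limsup\|b_{\mathcal T}\varphi_\epsilon\|_2^2\leq\delta_0\limsup\|\nabla(\varphi_\epsilon-\varphi)\|_2^2\leq\delta_0(1-\|\nabla\varphi\|_2^2).
$$
So $\limsup\mathsf N(V+|b_{\mathcal T}|^2)\leq\max\{\mathsf N(V),\delta_0\}<\delta$.

\medskip

3.~\emph{Iteration.} Start with a non-zero $0\leq m_0\in C_c^\infty(B_1)$ and $J_0=0$. Given smooth $m_n,J_n$ with compact support in $B_1$, put
$$
\xi_n=\Delta m_n+\Div J_n,\qquad e_n=\|\xi_n\|_{\KR},\qquad\eta=(1-\theta_0)/4.
$$
If $e_n=0$, we stop. Otherwise choose a finitely supported measure $\nu$ in $B_1$, of total mass zero, with $\|\nu+\xi_n\|_{\KR}\leq\eta e_n$. By Kantorovich duality, $\nu$ is a finite sum
$$
\nu=\sum_ia_i([P_i]-[Q_i]),\qquad a_i>0,\qquad\sum_ia_i|P_i-Q_i|=\|\nu\|_{\KR}\leq(1+\eta)e_n,
$$
with $P_i,Q_i\in\sprt\nu$. Choose tubes $\mathcal T_i$ from $P_i$ to $Q_i$, one after another, and put
$$
m_{n+1}=m_n+\sum_ia_im_{\mathcal T_i},\qquad J_{n+1}=J_n+\sum_ia_iJ_{\mathcal T_i}.
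$$
If the tubes are thin enough, then
\begin{gather*}
e_{n+1}\leq\big(2\eta+\theta_0(1+\eta)\big)e_n\leq(1-\eta)e_n,\\
\sum_ia_i\big(\|\nabla m_{\mathcal T_i}\|_1+\|J_{\mathcal T_i}\|_1\big)\leq4e_n.
\end{gather*}
By \eqref{add}, we can also keep $\mathsf N(\sum|b_{\mathcal T}|^2)<\delta$, where the sum runs over all tubes chosen so far.

Thus $m_n\to m\geq m_0$ in $W^{1,1}_0(B_1)$, the series defining $J=\lim J_n$ converges absolutely in $L^1$, and $\Delta m+\Div J=0$. Put $b=J/m$ where $m>0$, and $b=0$ elsewhere. Then $bm=J$, which gives \eqref{fp}. At almost every point, $b$ is a convex combination of $0$ and the vectors $b_{\mathcal T}$. So $|b|^2\leq\sum_{\mathcal T}|b_{\mathcal T}|^2$, and $b\in\mathbf F_\delta$ with $c_\delta=0$.

\medskip

4.~\emph{Conclusion.} Normalize $\langle m\rangle=1$. We use the superposition principle \cite[Theorem 2.5]{T}. It says that a weakly continuous curve of probability measures $(\nu_t)_{t\in[0,1]}$ solving the Fokker--Planck equation, with coefficients integrable against $d\nu_t\,dt$, is the curve of marginals of a solution to the martingale problem.

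Apply it to $\nu_t=m\,dx$ and concatenate the resulting laws. We obtain a weak solution to \eqref{sde} on $[0,\infty[$ whose law at every time is $m\,dx$. It stays in $\bar B_1$. Conditioning on the initial point gives the required solution for a.e.\ $x\in\{m>0\}$.

On the other hand, since $c_\delta=0$, Proposition \ref{green}(a) applies to $b_n=E_{\varepsilon_n}b$ without rescaling. So the expected exit time from $B_4$ under $\mathbb P^n_x$ is bounded uniformly in $n$. By weak convergence, $\mathbb P_x[X_t\in B_4\text{ for all }t\leq T]\leq C/T$, which tends to zero as $T\to\infty$. \hfill\qed

\appendix

\section{Green function estimates and H\"older continuity}

In this appendix $b$ is smooth and
\begin{equation}\label{loc}
\|b\varphi\|_2\leq\sqrt{\delta_1}\,\|\nabla\varphi\|_2\quad\text{for all }\varphi\in W^{1,2}_0(B_5).
\end{equation}
In particular, $\|b\|_{L^2(B_4)}\leq C$. The exponents $s$ and $p$ satisfy \eqref{s}. All constants depend only on $d$, $\delta_1$ and the exponents.

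Let $G$ be the Green operator of $-\Delta+b\cdot\nabla$ in $B_4$ with zero boundary values. For bounded $f$, the function $Gf$ is continuous on $\bar B_4$. Given a probability density $\varrho\in C_c^\infty(B_4)$, let $m\in C^\infty(\bar B_4)$ solve
\begin{equation}\label{adj}
-\Div(\nabla m+bm)=\varrho\ \text{ in }B_4,\qquad m=0\ \text{ on }\partial B_4.
\end{equation}
Then $\langle\varrho,Gf\rangle=\langle m,f\rangle$, and $m>0$ in $B_4$ by the maximum principle. So estimates on $m$ that are uniform in $\varrho$ give pointwise estimates on $Gf$. Put $v=m^{s/2}$.

\begin{lemma}\label{lem}
{\rm(a)} There is $0\leq\Psi\in W^{1,2}_0(B_5)$ with $\|\nabla\Psi\|_2\leq C$ and $\max\{1,v\}\leq\Psi$ on $B_4$.

\smallskip

{\rm(b)} $\langle(|\nabla v|^2+|b|^2v^2)\mathbf 1_{B_2}\rangle\leq C\langle v^2\mathbf 1_{B_3}\rangle$.
\end{lemma}

\begin{proof}
(a) Test \eqref{adj} with $(1-m^{s-1})_+$. This function is Lipschitz, has compact support in $B_4$ and takes values in $[0,1]$. With $w=(v-1)_+$ we obtain
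$$
\frac4{s^2}\|\nabla w\|_2^2+\frac2s\langle(1+w)b,\nabla w\rangle\leq\frac1{1-s}.
$$
Hence, by \eqref{loc},
$$
\|\nabla w\|_2^2\leq\frac s2\big(\sqrt{\delta_1}\|\nabla w\|_2+\|b\|_{L^2(B_4)}\big)\|\nabla w\|_2+C.
$$
Since $s\sqrt{\delta_1}<2$, we get $\|\nabla w\|_2\leq C$. Take $\Psi=w+\zeta$, where $0\leq\zeta\in C_c^\infty(B_5)$ equals $1$ on $B_4$.

\smallskip

(b) Test \eqref{adj} with $\eta^2m^{s-1}$, where $\eta\in C_c^\infty(B_3)$ equals $1$ on $B_2$. The right side is non-negative and $s<1$, so
$$
\|\eta\nabla v\|_2^2\leq\frac s2\|b\eta v\|_2\|\eta\nabla v\|_2+C\|v\nabla\eta\|_2\big(\|\eta\nabla v\|_2+\|b\eta v\|_2\big).
$$
Insert $\|b\eta v\|_2\leq\sqrt{\delta_1}(\|\eta\nabla v\|_2+\|v\nabla\eta\|_2)$ and use $s\sqrt{\delta_1}<2$ again. Both $\|\eta\nabla v\|_2$ and $\|b\eta v\|_2$ are then at most $C\|v\nabla\eta\|_2$.
\end{proof}

We will need Adams' trace inequality \cite{A}. If $0<\beta\leq1$ and a measure $\nu$ satisfies $\nu(B_r(y))\leq r^{d-2+2\beta}$ for all $y$ and $r$, then
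\begin{equation}\label{adams}
\|\varphi\|_{L^q(\nu)}\leq C\|\nabla\varphi\|_2\quad\text{for all }\varphi\in C_c^\infty,\qquad q=2+\frac{4\beta}{d-2}.
\end{equation}
For absolutely continuous $\nu$ it extends by density to $W^{1,2}$.

\begin{proposition}\label{green}
{\rm(a)} $\|Gf\|_\infty\leq C\|f\|_{L^p(B_4)}$ for all bounded $f$.

\smallskip

{\rm(b)} There is $\kappa_2>0$ such that $G\mathbf 1_E\geq\kappa_2$ on $B_1$ for every Borel set $E\subset\bar B_3$ with $|B_3\setminus E|\leq\kappa_2$.

\smallskip

{\rm(c)} Let $0<\beta\leq1$ and $\frac1s<1+\frac\beta{d-2}$. Let $\mathsf h$ be a bounded field satisfying \eqref{loc} with $4\delta_1$ in place of $\delta_1$. Let $F\geq0$ be bounded, with $\langle F^2\mathbf 1_{B_4\cap B_r(y)}\rangle\leq r^{d-2+2\beta}$ for all $y$ and $r$. Then, for some $\theta>0$,
$$
\|G(|\mathsf h|F)\|_\infty\leq C\|\mathsf h\|^\theta_{L^2(B_4)}.
$$
\end{proposition}

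\begin{proof}
(a) By Lemma \ref{lem}(a) and the Sobolev inequality, $m\leq\Psi^{2/s}$ is bounded in $L^{sd/(d-2)}(B_4)$, hence in $L^{p'}(B_4)$.

\smallskip

(b) Let $\sprt\varrho\subset B_1$ and put $N=\|v\|_{L^2(B_3)}$. By Lemma \ref{lem}(b), there is $r\in]1,2[$ such that
$$
\int_{\partial B_r}\big(|\nabla v|^2+|b|^2v^2+v^2\big)\leq CN^2.
$$
For $d\geq4$, the condition $s>\frac{d-3}{d-2}$ means that $\frac4s-2<\frac{2(d-1)}{d-3}$. So the Sobolev inequality on the sphere gives $\|v\|_{L^{4/s-2}(\partial B_r)}\leq CN$. For $d=3$ it holds with any finite exponent. Integrating \eqref{adj} over $B_r$, we obtain
$$
1\leq\int_{\partial B_r}\big(|\nabla m|+|b|m\big)=\int_{\partial B_r}\Big(\frac2s|\nabla v|+|b|v\Big)v^{\frac2s-1}\leq CN^{\frac2s}.
$$
Thus $\langle m^s\mathbf 1_{B_3}\rangle\geq c>0$. By H\"older's inequality and the bound $\|m\|_1\leq C$ from (a),
$$
c\leq\langle m\mathbf 1_E\rangle^s|B_3|^{1-s}+C|B_3\setminus E|^{1-s}.
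$$
If $|B_3\setminus E|$ is small enough, this bounds $\langle\varrho,G\mathbf 1_E\rangle=\langle m\mathbf 1_E\rangle$ from below.

\smallskip

(c) With $q$ as in \eqref{adams}, the assumption on $s$ reads $\frac2s<1+\frac q2$. Choose $\theta\in]0,1[$ with $\frac2s\leq1-\theta+\frac q2$. Since $\Psi\geq1$ on $B_4$, we have $m\leq\Psi^{1-\theta}\Psi^{q/2}$ there. By H\"older's inequality,
$$
\langle m,|\mathsf h|F\rangle\leq\|\mathsf h\|_{L^2(B_4)}^\theta\|\mathsf h\Psi\|_2^{1-\theta}\langle\Psi^qF^2\mathbf 1_{B_4}\rangle^{1/2}.
$$
The last two factors are bounded, by \eqref{loc} and \eqref{adams} respectively.
\end{proof}

\begin{proposition}\label{osc}
There is $\kappa_1\in]0,1[$ such that, if $u\in C^\infty(\bar B_4)$ and $-\Delta u+b\cdot\nabla u=g$, then
$$
\osc_{B_1}u\leq(1-\kappa_1)\osc_{B_4}u+C\|g\|_{L^p(B_4)}.
$$
\end{proposition}

\begin{proof}
Subtracting $Gg$ and using Proposition \ref{green}(a), we may assume that $g=0$. We may also assume that $\inf_{B_4}u=0$ and $\sup_{B_4}u=2$. Replacing $u$ by $2-u$ if necessary, we have $u\geq1$ on at least half of $B_3$. By the strong maximum principle, $u>0$ in $B_4$.

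The function $w=-\log u$ satisfies $|\nabla w|^2=\Delta w-b\cdot\nabla w$. Multiplying by $\eta^2$, where $\eta\in C_c^\infty(B_4)$ equals $1$ on $B_3$, we get
$$
\|\eta\nabla w\|_2\leq2\|\nabla\eta\|_2+\|b\eta\|_2\leq C.
$$
Since $w_+$ vanishes on half of $B_3$, Poincar\'e's inequality gives $\|w_+\|_{L^2(B_3)}\leq C$. Hence there is a constant $K$ such that the compact set $E=\bar B_3\cap\{u\geq e^{-K}\}$ satisfies $|B_3\setminus E|\leq\kappa_2$.

Both $u$ and $G\mathbf 1_E$ solve the homogeneous equation in $B_4\setminus E$. The inequality
$$
u\geq e^{-K}\,\frac{G\mathbf 1_E}{\|G1\|_\infty}
$$
holds on $E\cup\partial B_4$, so by the maximum principle it holds in $B_4$. By Proposition \ref{green}(a),(b), $u\geq c>0$ on $B_1$. Therefore $\osc_{B_1}u\leq2-c$.
\end{proof}

\end{document}
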